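\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dB}{\dot B^{0,\frac12}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
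\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title[Optimal stability for the anisotropic Navier-Stokes equations]
{Optimal stability estimates for the 3-D anisotropic Navier-Stokes equations in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq, Liu and Zhang recently showed that the solutions of the three-dimensional Navier-Stokes system with horizontal viscosity depend continuously on data in the critical space $\dB$. We bound the modulus of continuity at every datum in terms of its vertical spectrum, and we show that the bound is optimal for every concave modulus. We also extend the continuity to the infinite time interval, for solutions of finite global norm. The key is a Lipschitz estimate at lower regularity, whose validity had been in doubt. It holds in a space built on $L^2_\h(L^\infty_\vv)$. We find all pairs of vertical Besov norms for which such an estimate is true; none has the same norm on both sides.
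\end{abstract}
\maketitle

\noindent{\sl Keywords:} Anisotropic Navier-Stokes equations, modulus of continuity, Lipschitz stability, maximum principle, critical spaces.

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 35B30, 76D03

\section{Introduction}

This paper is about quantitative stability for the incompressible Navier-Stokes system with horizontal viscosity only:
\begin{equation*}
(ANS)\quad\left\{\begin{array}{l}
\p_tu+u\cdot\nabla u-\D_\h u=-\nabla p,\qquad (t,x)\in\R^+\times\R^3,\\[3pt]
\dive u=0,\qquad u|_{t=0}=u_0.
\end{array}\right.
\end{equation*}
Here $x=(x_\h,x_3)$ and $\D_\h=\p_1^2+\p_2^2$. The model comes from geophysical fluid dynamics, see \cite{CDGG}. We always eliminate the pressure by means of $\QQ=\nabla\D^{-1}\dive$ and $\PP={\rm Id}-\QQ$.

The system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. To define the critical space, let $\chi,\varphi$ be the usual dyadic partition of unity \cite{BCD}, supported in $\{|\tau|\le\frac43\}$ and $\{\frac34\le|\tau|\le\frac83\}$ respectively. We only localize in the vertical frequency, and we write $\D_j=\varphi(2^{-j}|D_3|)$ and $S_j=\chi(2^{-j}|D_3|)$.

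\begin{defi}
The space $\dB$ consists of the $f=\sum_{j\in\Z}\D_jf$ with
$\|f\|_{\dB}=\sum_j2^{j/2}\|\D_jf\|_{L^2}<\infty$. For $0<T\le\infty$, a strong solution on $[0,T]$ is a solution of $(ANS)$ which is continuous with values in $\dB$ and satisfies
\[
\|u\|_{\cE_T}=\|u\|_{L^\infty_T(\dB)}+\|\nabla_\h u\|_{L^2_T(\dB)}<\infty .
\]
For $f\in\dB$ and $\delta\ge0$ we set
\[
\omega_f(\delta)=\sum_{j\in\Z}\min(1,2^j\delta)\,2^{j/2}\|\D_jf\|_{L^2}.
\]
\end{defi}

The function $\omega_f$ is concave and nondecreasing, and it tends to $0$ with $\delta$.

Existence and uniqueness for $(ANS)$ with $s>\frac12$ vertical derivatives in $L^2$ are due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and to Iftimie \cite{Ift}. Paicu \cite[Th\'eor\`eme 1]{Paicu} reached the critical space: \emph{every divergence-free $u_0\in\dB$ generates a strong solution on some interval $[0,T]$, $T>0$}. This is the only result on $(ANS)$ that we use. Extensions to oscillating data can be found in \cite{CZ,ZF}.

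Dependence on the data was studied later. For $s>\frac12$, Zhang and Zhu \cite{ZZ} showed that the data-to-solution map is continuous but not uniformly continuous on bounded sets. Burq, Liu and Zhang \cite{BLZ} then proved that it is continuous from $\dB$ to $\cE_T$ for finite $T$. As in \cite{Paicu}, they estimate the difference of two solutions one vertical derivative below the critical level, with a logarithmic loss. They point out that a Lipschitz estimate at lower regularity, on which the method of Bona and Smith \cite{BoSm,ABITZ} rests, seems to fail.

Our first result makes the theorem of \cite{BLZ} quantitative and extends it to $T=\infty$.

\begin{thm}\label{thm1}
For every $M$ there is a constant $C_M$ with the following property. Let $u$ be a strong solution on $[0,T]$ with $\|u\|_{\cE_T}\le M$. Let $v_0\in\dB$ be divergence free and $\eps=\|v_0-u_0\|_{\dB}$. Set
\[
\varrho=\eps+\omega_{u_0}(\sqrt T\eps)\quad\text{if }T<\infty,\qquad
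\varrho=\eps+\omega_{u_0}(\sqrt\tau\eps)+\|u(\tau)\|_{\dB}\quad\text{if }T=\infty,
\]
where $\tau>0$ is arbitrary. If $C_M\varrho\le1$, then $v_0$ generates a unique strong solution $v$ on $[0,T]$, and
\begin{equation}\label{main}
\|v-u\|_{\cE_T}\le C_M\varrho .
\end{equation}
If $T=\infty$, then $\|u(\tau)\|_{\dB}\to0$ as $\tau\to\infty$. Hence the data-to-solution map is continuous from $\dB$ to $\cE_T$ for all $T\le\infty$.
\end{thm}

Now let $T<\infty$. Denote by $\cU_T$ the open set of divergence-free data with a strong solution on $[0,T]$, and by $\sS$ the data-to-solution map. Its modulus of continuity at $u_0$ is
\[
\Omega_{u_0}(\eps)=\sup\bigl\{\|\sS v_0-\sS u_0\|_{L^\infty_T(\dB)}:\ v_0\in\cU_T,\ \|v_0-u_0\|_{\dB}\le\eps\bigr\}.
\]
For small $\eps$ we have $\eps\le\Omega_{u_0}(\eps)\lesssim\eps+\omega_{u_0}(\eps)$. Neither bound can be improved, whatever $\omega_{u_0}$ is.

\begin{thm}\label{thm2}
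Let $\omega$ be a concave nondecreasing function on $\R^+$ with $\omega(\eps)\to0$ and $\omega(\eps)/\eps\to\infty$ as $\eps\to0$. Each of the following holds, as $\eps\to0$, for a dense set of $u_0\in\cU_T$:
\begin{itemize}
\item[(1)] $\omega_{u_0}(\eps)\approx\omega(\eps)$ and $\Omega_{u_0}(\eps)\approx\omega(\eps)$;
\item[(2)] $\omega_{u_0}(\eps)\approx\omega(\eps)$ and $\Omega_{u_0}(\eps)\approx\eps$.
\end{itemize}
In particular, $\sS$ is not uniformly continuous on any ball in $\cU_T$.
\end{thm}

The third result settles the question of Lipschitz estimates at lower regularity. We set
\begin{gather*}
\mu=T^{-\frac12},\qquad K=(\mu+\p_3)^{-1},\qquad
\|f\|_A=\|f\|_{L^2_\h(L^\infty_\vv)}+\sup_j2^{j/2}\|\D_jf\|_{L^2},\\
\|f\|_{X^s_r}=\|S_0f\|_A+\bigl\|(2^{js}\|\D_jf\|_{L^2})_{j\ge0}\bigr\|_{\ell^r}\qquad(s\in\R,\ 1\le r\le\infty).
\end{gather*}

\begin{thm}\label{thm3}
Let $u,v$ be strong solutions on $[0,T]$, $T<\infty$, with $\|u\|_{\cE_T},\|v\|_{\cE_T}\le M$. Then
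\begin{equation}\label{lipZ}
\sup_{t\le T}\|K(v-u)(t)\|_A\le C_M\|K(v_0-u_0)\|_A .
\end{equation}
Moreover, the estimate
\begin{equation}\label{lipX}
\sup_{t\le T}\|(v-u)(t)\|_{X^{s'}_{r'}}\le C\|v_0-u_0\|_{X^s_r}
\end{equation}
holds, with $C$ depending only on $M$, $T$ and the indices, provided that
\begin{equation}\label{range}
\Bigl(s>-\tfrac12\ \text{ or }\ (s,r)=(-\tfrac12,1)\Bigr)\quad\text{and}\quad
\Bigl(s'<-\tfrac12\ \text{ or }\ (s',r')=(-\tfrac12,\infty)\Bigr).
\end{equation}
If \eqref{range} fails, then \eqref{lipX} is false, even for Schwartz data in an arbitrarily small ball of $\dB$ centered at $0$.
\end{thm}

\begin{rmk}
Let us place these statements with respect to earlier work.
\begin{itemize}
\item[(1)] By \eqref{main}, $\sS$ is Lipschitz at $u_0$ if $\p_3u_0\in\dB$. It is H\"older of order $\alpha\in(0,1)$ at $u_0$ if $\sup_j2^{j(\frac12+\alpha)}\|\D_ju_0\|_{L^2}<\infty$, and Theorem \ref{thm2} shows that this exponent is sharp.
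\item[(2)] The doubt expressed in \cite{BLZ} is justified for each single Besov norm. Our counterexamples only involve the blocks $j\ge0$, so they also apply to $H^{0,-\frac12}$ and to the weak norm of \cite{BLZ}. However, \eqref{lipZ} has no loss. Its consequence from $X^{-1/2}_1$ to $X^{-1/2}_\infty$ is a contraction estimate of the type required by the general interpolation theorem of \cite{ABITZ}.
\item[(3)] We take the weighted tame estimate and the splitting into low and high frequencies from \cite{BLZ}, in the tradition of \cite{BoSm}. The lower bound in Theorem \ref{thm2} comes from the transport of a high frequency by a low one, a mechanism known from \cite{HM,Inci,BL,ZZ}.
\item[(4)] When $T=\infty$, the condition $\|u\|_{\cE_\infty}<\infty$ is a hypothesis. It holds for small data. We do not know whether it holds for every solution which is strong on all bounded intervals.
\end{itemize}
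\end{rmk}

\noindent\textbf{Notations:} $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. In Sections 2--4 the implicit constants are absolute unless stated otherwise, and $C_M$ depends only on $M$. Given a time interval $I=[t_0,t_1]$, $\|\cdot\|_{p,q}$ is the norm of $L^p(I\times\R^2_\h;L^q(\R_\vv))$. For divergence-free $U$, $U\cdot\nabla f$ stands for $\dive(Uf)$, and $\cL_U=\p_t+U\cdot\nabla-\D_\h$. For a sequence $(a_j)_{j\in\Z}$ we put $a_j^*=\sum_{k\ge j-3}2^{(j-k)/2}a_k$.

\section{Ideas and structure of the proofs}

The difference $w=v-u$ of two solutions is forced by $w^3\p_3u$, which loses a vertical derivative. As in \cite{Ift,Paicu}, we work one derivative lower, with the vertical primitive $\Psi=Kw$. Two interactions compete. When $\Psi$ has the lower frequency, it has to be bounded in $x_3$; in the Besov scale this requires $r=1$. When two high frequencies interact, they produce in $\Psi$ a function of bounded variation in $x_3$; in the Besov scale this only gives $r=\infty$. This mismatch causes the logarithmic loss.

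Yet a function of bounded variation is bounded. We therefore estimate the $L^\infty_\vv$ norm of $\Psi$ separately, by a maximum principle. That principle accepts neither sources in divergence form nor the pressure. The former turn out to be summable over the dyadic blocks, so that the energy method handles them. The latter is removed by a corrector.

We use norms of Chemin-Lerner type \cite{CL} on an interval $I$:
\begin{gather*}
\|f\|_{\cB^p_r}=\bigl\|(2^{j/2}\|\D_jf\|_{p,2})_{j\in\Z}\bigr\|_{\ell^r},\qquad
\|f\|_{\cA^p}=\|f\|_{\cB^p_\infty}+\|f\|_{p,\infty},\\
e_j(f)=2^{j/2}\bigl(\|\D_jf\|_{L^\infty(I;L^2)}+\|\nabla_\h\D_jf\|_{2,2}\bigr),\qquad\|f\|_E=\sum_je_j(f),\\
\alpha_j(f)=2^{j/2}\bigl(\|\D_jf\|_{4,2}+\|\nabla_\h\D_jf\|_{2,2}\bigr),\qquad[f]=\sum_j\alpha_j(f),\\
\|f\|_Y=\sup_je_j(f)+\|f\|_{4,\infty}+\|f\|_{L^\infty(I;L^2_\h(L^\infty_\vv))}.
\end{gather*}
The space $E=E(I)$ consists of the $f\in C(I;\dB)$ with $\|f\|_E<\infty$. Its norm on $[0,T]$ dominates that of $\cE_T$. By the inequalities recalled in the appendix,
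\[
\alpha_j(f)\lesssim e_j(f),\qquad\|f\|_{\cA^p}\lesssim\|f\|_{\cB^p_1},\qquad[f]+\|f\|_Y\lesssim\|f\|_E .
\]

The first proposition is a variant of the tame estimate of \cite{BLZ}. The third one is specific to $T=\infty$.

\begin{prop}\label{tame}
Let $u$ be a strong solution on $I=[0,T]$, $T\le\infty$, with $\|u\|_{\cE_T}\le M$. If $0<b_j\le b_{j+1}\le4b_j$ for all $j$, then
\[
\sum_jb_je_j(u)\le C_M\sum_jb_j2^{j/2}\|\D_ju_0\|_{L^2}.
\]
In particular $u\in E$. Moreover $\|u\|_E\lesssim\|u_0\|_{\dB}+\|u\|_E^2$.
\end{prop}

\begin{prop}\label{diff}
Let $T<\infty$ and $I=[0,t]\subset[0,T]$. Let $v$ be a strong solution on $I$, and let $u\in E$ be a divergence-free solution of
\begin{equation}\label{forced}
\p_tu-\D_\h u+\PP(u\cdot\nabla u)=\PP R,\qquad R\in\cB^{4/3}_1 .
\end{equation}
Assume $\|u\|_E+\|v\|_E\le M$, and let $w=v-u$. Then
\begin{align}
\delta:=\|Kw\|_Y&\le C_M\bigl(\|Kw_0\|_A+\sqrt T\,\|R\|_{\cB^{4/3}_1}\bigr),\label{weak}\\
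\|w\|_E&\le C_M\Bigl(\|w_0\|_{\dB}+\|R\|_{\cB^{4/3}_1}+\sum_j\min(1,2^j\delta)e_j(u)\Bigr).\label{strong}
\end{align}
\end{prop}

\begin{prop}\label{decay}
If $u$ is a strong solution on $[0,\infty)$, then $\|u(t)\|_{\dB}\to0$ as $t\to\infty$.
\end{prop}

The central estimate \eqref{weak} is proved in Section \ref{S4}, and the other assertions in Section \ref{S3}. The lower bounds occupy Section \ref{S5}. Let us first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness follows from \eqref{weak} and Proposition \ref{tame}. By Paicu's theorem, $v_0$ thus has a maximal solution on some $[0,T^*)$. Suppose that $T^*<\infty$ and that $\|v\|_{E([0,t])}$ stays bounded as $t\to T^*$. Then, on $(0,T^*)$, $\D_jv\in L^2(H^1_\h(L^2_\vv))$ and $\p_t\D_jv\in L^2(H^{-1}_\h(L^2_\vv))$. So each $\D_jv(t)$ converges in $L^2$ as $t\to T^*$. By dominated convergence $v(t)$ converges in $\dB$, and $v$ can be continued, a contradiction. Together with the last assertion of Proposition \ref{tame}, this criterion and a continuity argument show that
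\begin{equation}\label{small}
\text{small data in $\dB$ have global solutions, with}\quad\|v\|_{E(\R^+)}\lesssim\|v_0\|_{\dB}.
\end{equation}

Let $T<\infty$, and let $t\le T$, $t<T^*$, be such that $\|w\|_{E([0,t])}\le1$. Since $\|Kw_0\|_A\lesssim\sqrt T\eps$, \eqref{weak} gives $\delta\le C_M\sqrt T\eps$. We use \eqref{strong}, Proposition \ref{tame} with $b_j=\min(1,2^j\delta)$, and the concavity of $\omega_{u_0}$ to obtain
\[
\|w\|_{E([0,t])}\le C_M\bigl(\eps+\omega_{u_0}(\delta)\bigr)\le C_M'\varrho .
\]
The left-hand side is continuous in $t$ and equals $\eps$ at $t=0$. If $\varrho$ is small in terms of $M$, it thus never exceeds $\frac12$. Hence $T^*>T$, and \eqref{main} holds.

If $T=\infty$, we apply this on $[0,\tau]$. Then $u(\tau)$ and $v(\tau)$ have norm at most $C_M\varrho$, and \eqref{small} applies to both solutions on $[\tau,\infty)$. The last assertion is Proposition \ref{decay}: one first takes $\tau$ large and then $\eps$ small.
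\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{thm3}]
Estimate \eqref{lipZ} is contained in \eqref{weak}. The operators $K$ and $S_0(\mu+\p_3)$ are convolutions in $x_3$ with integrable kernels. With Bernstein's inequalities this gives
\[
\|f\|_{X^{-1/2}_\infty}\lesssim\|Kf\|_A\lesssim\|f\|_{X^{-1/2}_1},
\]
with constants depending on $T$. Under \eqref{range} we have $X^s_r\subset X^{-1/2}_1$ and $X^{-1/2}_\infty\subset X^{s'}_{r'}$, whence \eqref{lipX}.
\end{proof}

\section{Propagation of vertical regularity and decay}\label{S3}

We measure sources in the norm
\[
\|F\|_\cN=\inf\bigl\{\|F_0\|_{\frac43,2}+\|H\|_{2,2}:\ F=F_0+\dive_\h H\bigr\},
\]
and we put $\langle U\rangle=\|U\|_{4,\infty}+\|\nabla_\h U\|_{2,\infty}\lesssim[U]$.

\begin{lem}\label{energy}
Let $I$ be bounded. Let $U,f\in C(I;\dB)$ satisfy $\nabla_\h U,\nabla_\h f\in L^2(I;\dB)$ and $\dive U=0$. Then
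\begin{align}
2^{j/2}\|\D_j(U\cdot\nabla f)-U^3\p_3\D_jf\|_\cN&\lesssim\langle U\rangle\alpha_j^*(f)+\|f\|_{4,\infty}\alpha_j^*(U),\label{c1}\\
2^{j/2}\|U^3\p_3\D_jf\|_\cN&\lesssim2^j\|KU\|_Y\,\alpha_j(f)\qquad\text{if }|I|\le T.\label{c2}
\end{align}
Suppose also that $\cL_Uf=F+\QQ G$ with $\D_jF,\D_jG\in\cN$, and that $G=0$ or $\dive f=0$. Then
\begin{equation}\label{c3}
e_j(f)\lesssim2^{j/2}\bigl(\|\D_jf(t_0)\|_{L^2}+\|\D_jF\|_\cN\bigr)+\langle U\rangle e_j^*(f)+\|f\|_{4,\infty}\alpha_j^*(U).
\end{equation}
\end{lem}

\begin{proof}
The function in \eqref{c1} equals
\[
\dive_\h\D_j(U^\h f)-\D_j(f\dive_\h U^\h)+[\D_j,U^3]\p_3f .
\]
Since $\p_3U^3=-\dive_\h U^\h$, Lemma \ref{prod} gives \eqref{c1}.

The field $\Psi=KU$ is divergence free, so $U^3=\mu\Psi^3-\dive_\h\Psi^\h$. With $g=\p_3\D_jf$ we get
\[
U^3g=\mu\Psi^3g+\Psi^\h\cdot\nabla_\h g-\dive_\h(\Psi^\h g).
\]
Then \eqref{c2} follows from H\"older's inequality, because $\mu\|\Psi\|_{2,\infty}\le\|\Psi\|_Y$.

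For \eqref{c3}, we test the equation of $\D_jf$ with $\D_jf$, as for the two-dimensional Navier-Stokes system. The term $\QQ\D_jG$ does not contribute, and
\[
\Bigl|\iint U^3\p_3\D_jf\cdot\D_jf\Bigr|=\frac12\Bigl|\iint\dive_\h U^\h\,|\D_jf|^2\Bigr|\le\langle U\rangle\|\D_jf\|_{4,2}^2 .
\]
The remaining terms are controlled by \eqref{c1}. Hence $e_j(f)^2$ is bounded by $e_j(f)$ times the right-hand side of \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
All constants will be independent of $T$, so we may assume $T<\infty$. We have $\langle u\rangle\lesssim M$. Given $\eta>0$, we can thus split $[0,T]$ into intervals on which $\langle u\rangle\le\eta$, the number of intervals depending only on $M$ and $\eta$. On each of them, \eqref{c3} reads
\[
e_j(u)\le Cd_j+C\eta\,e_j^*(u),\qquad d_j=2^{j/2}\|\D_ju(t_0)\|_{L^2}.
\]
The sequence $(e_j(u))$ is bounded. The positive operator $a\mapsto a^*$ is bounded on $\ell^\infty$ and on $\ell^1$ with weight $(b_j)$, with absolute constants. For a small absolute $\eta$, iteration of the inequality therefore yields $\sum b_je_j(u)\lesssim\sum b_jd_j$. The first assertion follows by induction on the intervals. The last one is the sum of \eqref{c3} over $j$.
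\end{proof}

\begin{proof}[Proof of \eqref{strong}]
We may assume $\delta>0$. Let $\Sigma$ be the expression in parentheses in \eqref{strong}. Proposition \ref{tame}, applied to $v$, controls the high frequencies:
\[
\sum_{2^j\delta>1}e_j(w)\le\Sigma+C_M\omega_{v_0}(\delta)\le\Sigma+C_M\bigl(\|w_0\|_{\dB}+\omega_{u_0}(\delta)\bigr)\le C_M'\Sigma .
\]
By Lemma \ref{split}, we can split $I$ into a controlled number of intervals $I'=[t_0,t_1]$ on which $[u]+[v]\le\eta$. The field $w$ solves $\cL_vw=-w\cdot\nabla u-R+\QQ G$ with $G=v\cdot\nabla w+w\cdot\nabla u+R$. We apply \eqref{c3}, and we estimate $w\cdot\nabla u$ by \eqref{c1} and \eqref{c2}. On $I'$ this gives
\begin{equation}\label{ejw}
\begin{aligned}
e_j(w)\lesssim{}&2^{j/2}\bigl(\|\D_jw(t_0)\|_{L^2}+\|\D_jR\|_{\frac43,2}\bigr)+\eta\,e_j^*(w)\\
&+\|w\|_{E(I')}\bigl(\alpha_j^*(u)+\alpha_j^*(v)\bigr)+2^j\delta\,e_j(u).
\end{aligned}
\end{equation}
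Summing over $2^j\delta\le1$ and adding the high frequencies, we find
\[
\|w\|_{E(I')}\le C\|w(t_0)\|_{\dB}+C_M\Sigma+C\eta\|w\|_{E(I')} .
\]
We take $\eta$ small and iterate over the intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Since $u\in E(\R^+)$, it suffices by dominated convergence to show that $f=\D_ju$ tends to $0$ in $L^2$ for each $j$. The field $G=\bigl(\dive_\h(u^\h\otimes u^\h),\,2u^\h\cdot\nabla_\h u^3\bigr)$ has the same divergence as $u\cdot\nabla u$. Hence
\[
\p_tf+u^3\p_3f-\D_\h f=F:=-\D_j(u^\h\cdot\nabla_\h u)-[\D_j,u^3]\p_3u+\QQ\D_jG .
\]
By Lemma \ref{prod} and the boundedness of $\QQ$ on $L^{4/3}_\h(L^2_\vv)$, we have $\|F\|_{\frac43,2}<\infty$ on $\R^+$. Let $m=\|f\|_{L^2_\vv}$. We use the chain rule for $(\kappa^2+m^2)^{1/2}$, integrate the transport term by parts in $x_3$, and let $\kappa\to0$. This gives the Kato inequality
\[
(\p_t-\D_\h)m\le\Gamma:=\|F\|_{L^2_\vv}+\|\p_3u^3\|_{L^\infty_\vv}\,m\in L^{4/3}(\R^+\times\R^2).
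\]
By comparison and \eqref{heat}, for $t\ge s$,
\[
\|m(t)\|_{L^2}\le\|e^{(t-s)\D_\h}m(s)\|_{L^2}+C\|\Gamma\|_{L^{4/3}((s,\infty)\times\R^2)}.
\]
Let $t\to\infty$ and then $s\to\infty$.
\end{proof}

\section{The Lipschitz estimate in the weak space}\label{S4}

In this section $|I|\le T<\infty$. The sources for the equation of $\Psi=Kw$ will be measured in
\[
\|F\|_\cM=\inf\bigl\{\|F_0\|_{\cA^{4/3}}+\|H\|_{\cB^2_1}:\ F=F_0+\dive_\h H\bigr\}.
\]
It is essential that $H$ is summable over the dyadic blocks, while $F_0$ need not be.

The operator $K$ is the convolution in $x_3$ with $e^{-\mu x_3}\mathbf 1_{x_3>0}$. So $\mu K$ and $\p_3K={\rm Id}-\mu K$ are convolutions with measures of total mass at most $2$. Thus, uniformly in $\mu$,
\begin{equation}\label{Kbd}
\|\D_jKf\|_{p,2}\lesssim2^{-j}\|\D_jf\|_{p,2},\qquad\|Kf\|_{\cA^p}\lesssim\|f\|_{p,1}.
\end{equation}

\begin{lem}\label{bil}
Let $U,z\in E$ be divergence free and $\Psi=Kz$. Then
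\[
\|K(z\cdot\nabla U)\|_\cM+\|K(U\cdot\nabla z)-U\cdot\nabla\Psi\|_\cM\lesssim[U]\,\|\Psi\|_Y .
\]
\end{lem}

\begin{proof}
By Lemma \ref{prod} and the divergence form, both expressions are continuous from $E\times E$ to $\cM$, with a constant depending on $T$. So we may assume that $U$ and $z$ have bounded vertical spectrum.

We first estimate $K(f\p_3g)$, which is an endpoint version of Young's integral \cite{Young}. Bony's decomposition reads
\[
f\p_3g=\Pi(f,g)+\Pi'(f,g),\quad\Pi(f,g)=\sum_lS_{l-1}f\,\p_3\D_lg,\quad\Pi'(f,g)=\sum_{k\ge l-1}\D_kf\,\p_3\D_lg .
\]
Let $1/p=1/p_1+1/p_2$. The $l$-th term of $\Pi$ has vertical frequency comparable to $2^l$, and
\[
\|\Pi'(f,g)\|_{p,1}\lesssim\|f\|_{\cB^{p_1}_\infty}\sum_{k\ge l-1}2^{-k/2}2^l\|\D_lg\|_{p_2,2}\lesssim\|f\|_{\cB^{p_1}_\infty}\|g\|_{\cB^{p_2}_1}.
\]
So \eqref{Kbd} gives
\begin{equation}\label{young}
\|K\Pi(f,g)\|_{\cB^p_1}\lesssim\|f\|_{p_1,\infty}\|g\|_{\cB^{p_2}_1},\qquad
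\|K\Pi'(f,g)\|_{\cA^p}\lesssim\|f\|_{\cB^{p_1}_\infty}\|g\|_{\cB^{p_2}_1}.
\end{equation}
Since $K(g\p_3f)=\p_3K(fg)-K(f\p_3g)$, we deduce with Lemma \ref{prod} that
\begin{equation}\label{young2}
\|K(f\p_3g)\|_{\cA^p}+\|K(g\p_3f)\|_{\cA^p}+\|\mu K(fg)\|_{\cA^p}\lesssim\|f\|_{\cA^{p_1}}\|g\|_{\cB^{p_2}_1}.
\end{equation}

Now $z=(\mu+\p_3)\Psi$, and $\Psi$, $U$ are divergence free. Hence
\begin{align*}
K(z\cdot\nabla U)&=K\bigl((\mu+\p_3)\Psi^\h\cdot\nabla_\h U\bigr)+K(\mu\Psi^3\p_3U)-K(\dive_\h\Psi^\h\,\p_3U),\\
K(U\cdot\nabla z)-U\cdot\nabla\Psi&=K(\dive_\h U^\h\,\p_3\Psi)-K(\p_3U^\h\cdot\nabla_\h\Psi).
\end{align*}
The first term of each line is bounded in $\cA^{4/3}$ by \eqref{young2}, with $\Psi\in\cA^4$ and $\nabla_\h U\in\cB^2_1$. So is $K(\mu\Psi^3\p_3U)$, with $\|\mu\Psi\|_{\cA^2}\lesssim\|\Psi\|_Y$ and $U\in\cB^4_1$. The other terms are sums of expressions
\[
K(\p_i\Psi^k\,\p_3U^l)=\p_iK\Pi(\Psi^k,U^l)-K\Pi(\Psi^k,\p_iU^l)+K\Pi'(\p_i\Psi^k,U^l),\qquad i\in\{1,2\}.
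\]
By \eqref{young}, $K\Pi(\Psi^k,U^l)$ in $\cB^2_1$ and the last two terms in $\cA^{4/3}$ have norm $\lesssim[U]\|\Psi\|_Y$.
\end{proof}

We next establish the maximum principle and construct the corrector for the pressure. We abbreviate $\|f\|_\sharp=\|f\|_{4,\infty}+\|f\|_{L^\infty(I;L^2_\h(L^\infty_\vv))}$.

\begin{lem}\label{maxp}
Let $U$ be divergence free, continuous in time, and bounded with all its space derivatives. Assume that $\|U\|_{4,\infty}$ is smaller than a suitable absolute constant. If $\cL_U\Theta=F$, where $\Theta$ is weakly continuous in time and $\|\Theta\|_\sharp<\infty$, then
\[
\|\Theta\|_\sharp\lesssim\|\Theta(t_0)\|_{L^2_\h(L^\infty_\vv)}+\|F\|_{\frac43,\infty}.
\]
\end{lem}

\begin{proof}
We argue by duality on each component. Given $t\in I$ and smooth compactly supported $g$ and $\rho_1$, solve on $[t_0,t]$
\[
-\p_s\rho-\dive(U\rho)-\D_\h\rho=g,\qquad\rho(t)=\rho_1 .
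\]
The solution is a Schwartz function of $x$, and it is nonnegative if $g,\rho_1\ge0$. In that case $\bar\rho=\int\rho\,dx_3$ solves the two-dimensional equation
\[
-\p_s\bar\rho-\D_\h\bar\rho=\int g\,dx_3+\dive_\h H,\qquad|H|=\Bigl|\int U^\h\rho\,dx_3\Bigr|\le\|U\|_{L^\infty_\vv}\,\bar\rho .
\]
The vertical transport has disappeared. As $\|H\|_{L^2}\le\|U\|_{4,\infty}\|\bar\rho\|_{L^4}$, \eqref{heat} yields
\[
\|\rho\|_{4,1}+\|\rho(t_0)\|_{L^2_\h(L^1_\vv)}\lesssim\|g\|_{\frac43,1}+\|\rho_1\|_{L^2_\h(L^1_\vv)}.
\]
The same holds for $g,\rho_1$ of any sign, by comparison with smooth majorants of $|g|$ and $|\rho_1|$. The lemma now follows from the identity
\[
\int\Theta(t)\rho_1+\iint\Theta g=\int\Theta(t_0)\rho(t_0)+\iint F\rho .\qedhere
\]
\end{proof}

\begin{lem}\label{press}
Let $\Phi(t)=\int_{t_0}^te^{(t-s)\D_\h}\bigl(\QQ G-(0,0,G^3)\bigr)(s)\,ds$. Then
\[
\|\Phi\|_\sharp+\|\nabla\Phi\|_{2,\infty}\lesssim\|G\|_{\frac43,\infty},
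\]
where $\nabla$ is the full gradient.
\end{lem}

\begin{proof}
Since $\p_3^2\D^{-1}={\rm Id}-\D_\h\D^{-1}$, only the operators $\p_i\p_l\D^{-1}$ with $i\in\{1,2\}$ occur. Let $k_t$ be the kernel of $e^{t\D_\h}\p_i\p_l\D^{-1}$. Its horizontal Fourier transform is
\[
m(\xi_\h)\,e^{-t|\xi_\h|^2-|\xi_\h||x_3|},
\]
multiplied by ${\rm sgn}\,x_3$ if $l=3$. Here $m$ is homogeneous of degree one and smooth away from $0$. Thus the part of $k_t$ with $|\xi_\h|\approx2^n$ is bounded by
\[
C2^{3n}e^{-c4^nt-c2^n|x_3|}(1+2^n|x_\h|)^{-4}.
\]
For $x_3\ne0$, its gradient obeys the same bound with an extra factor $2^n$. If $l=3$, then $\p_3k_t$ also contains $\p_ip_t(x_\h)$ times the Dirac mass at $x_3=0$, where $p_t$ is the two-dimensional heat kernel. Summing over $n$, we obtain
\[
\int|k_t|\,dx_3\lesssim(\sqrt t+|x_\h|)^{-2},\qquad\int|\nabla k_t|\,dx_3\lesssim(\sqrt t+|x_\h|)^{-3},
\]
the second integral being a total mass. Let $g=\|G\|_{L^\infty_\vv}$. Young's inequality in $x_\h$ gives
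\begin{align*}
\|\Phi(t)\|_{L^4_\h(L^\infty_\vv)}&\lesssim\int_{t_0}^t(t-s)^{-\frac12}\|g(s)\|_{L^{4/3}}\,ds,\\
\|\nabla\Phi(t)\|_{L^2_\h(L^\infty_\vv)}&\lesssim\int_{t_0}^t(t-s)^{-\frac34}\|g(s)\|_{L^{4/3}}\,ds .
\end{align*}
The Hardy-Littlewood-Sobolev inequality in time then bounds $\|\Phi\|_{4,\infty}$ and $\|\nabla\Phi\|_{2,\infty}$. Finally, $(\sqrt t+|x_\h|)^{-2}\lesssim\int_1^\infty p_{\nu t}(x_\h)\,d\nu/\nu$. By \eqref{heat} and scaling,
\[
\|\Phi(t)\|_{L^2_\h(L^\infty_\vv)}\lesssim\int_1^\infty\Bigl\|\int_{t_0}^te^{\nu(t-s)\D_\h}g(s)\,ds\Bigr\|_{L^2}\frac{d\nu}\nu\lesssim\|G\|_{\frac43,\infty}\int_1^\infty\nu^{-\frac54}d\nu .\qedhere
\]
\end{proof}

\begin{prop}\label{lin}
There is an absolute $\eta>0$ with the following property. Let $U,\Psi\in E$ be divergence free, with $[U]\le\eta$, and assume that $\p_3\Psi\in E$ or $U=0$. If $\cL_U\Psi=F+\QQ G$, then
\[
\|\Psi\|_Y\lesssim\Sigma:=\|\Psi(t_0)\|_A+\|F\|_\cM+\|G\|_\cM .
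\]
\end{prop}

\begin{proof}
Mollify $U$ in space. The mollified fields $U_n$ satisfy $[U_n]\le\eta$. Moreover $(U_n-U)\cdot\nabla\Psi\to0$ in $\cB^{4/3}_1$, because $U_n\to U$ in $\cB^4_1$ and, unless $U=0$, $\nabla\Psi\in\cB^2_1$. So we may assume that $U$ is as smooth as in Lemma \ref{maxp}.

The operator $\QQ$ commutes with horizontal derivatives and is bounded on $\cB^2_1$. Hence
\[
F+\QQ G=F_0+\QQ G_0+\dive_\h H,\qquad\|F_0\|_{\cA^{4/3}}+\|G_0\|_{\cA^{4/3}}+\|H\|_{\cB^2_1}\lesssim\Sigma .
\]
We write $\Psi=\Psi_1+\Phi+\Theta$, with the three parts defined as follows.

First, $\Psi_1$ solves $\cL_U\Psi_1=\dive_\h H$ and $\Psi_1(t_0)=0$. If $H$ is smooth and compactly supported, this problem has a solution in $C(I;H^\infty)\subset E$. Summing \eqref{c3} over $j$ then gives $\|\Psi_1\|_E\lesssim\|H\|_{\cB^2_1}$, as $\eta$ is small. The general case follows by density.

Next, $\Phi$ is the function that Lemma \ref{press} associates with $G_0$. The remainder solves
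\[
\cL_U\Theta=F_0+(0,0,G_0^3)-U\cdot\nabla\Phi,\qquad\Theta(t_0)=\Psi(t_0),
\]
and $\|U\cdot\nabla\Phi\|_{\frac43,\infty}\le\|U\|_{4,\infty}\|\nabla\Phi\|_{2,\infty}\lesssim\Sigma$. Lemma \ref{maxp} gives $\|\Theta\|_\sharp\lesssim\Sigma$. Therefore $\|\Psi\|_\sharp\lesssim\Sigma$.

Finally we apply \eqref{c3} to $\Psi$ itself. Since $2^{j/2}\|\D_jF\|_\cN\lesssim\|F\|_\cM$,
\[
\sup_je_j(\Psi)\lesssim\Sigma+\eta\sup_je_j(\Psi)+\eta\|\Psi\|_{4,\infty},
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of \eqref{weak}]
Let $U=\frac12(u+v)$. Then $v\cdot\nabla v-u\cdot\nabla u=U\cdot\nabla w+w\cdot\nabla U$, and the last two terms have the same divergence. Hence $\Psi=Kw$ solves $\cL_U\Psi=F+\QQ G$ with
\[
F=U\cdot\nabla\Psi-K(U\cdot\nabla w)-K(w\cdot\nabla U)-KR,\qquad G=2K(w\cdot\nabla U)+KR .
\]
Both $\Psi$ and $\p_3\Psi=w-\mu\Psi$ belong to $E$. By Lemma \ref{split}, $I$ is the union of a controlled number of intervals on which $[U]\le\eta$. On each of them, Proposition \ref{lin} and Lemma \ref{bil} give
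\[
\|\Psi\|_Y\lesssim\|\Psi(t_0)\|_A+\sqrt T\,\|R\|_{\cB^{4/3}_1}+\eta\|\Psi\|_Y .
\]
We absorb the last term by taking $\eta$ small. Since $\|\Psi(t_1)\|_A\le\|\Psi\|_Y$, we can iterate over the intervals.
\end{proof}

\section{Sharpness of the estimates}\label{S5}

From now on $I=[0,T]$ with $T<\infty$ fixed, and constants may depend on $T$. We set
\[
\cD F=\int_0^te^{(t-s)\D_\h}\PP F(s)\,ds,\qquad\cJ(f,g)=\cD(f\cdot\nabla g).
\]
By \eqref{heat}, $e_j(\cD F)\lesssim2^{j/2}\|\D_jF\|_\cN$. For divergence-free $f,g\in E$ we have
\begin{align}
\|K\cJ(f,g)\|_Y&\lesssim\|Kf\|_Y\|g\|_E,\label{J1}\\
e_j(K\cJ(f,g))&\lesssim\bigl(\|f\|_E+2^j\|Kf\|_Y\bigr)\|Kg\|_Y,\label{J2}\\
\|\cJ(f,g)\|_E&\lesssim\|f\|_E\|g\|_E+\|Kf\|_Y\|\p_3g\|_E.\label{J3}
\end{align}
Indeed, \eqref{J1} follows from Lemma \ref{bil} and Proposition \ref{lin} with $U=0$. For \eqref{J2}, we replace $K(f\cdot\nabla g)$ by $f\cdot\nabla Kg$ using Lemma \ref{bil}, and we apply \eqref{c1} and \eqref{c2}. Summing these two inequalities over $j$ gives \eqref{J3}.

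\subsection{Perturbations of a thin layer}
Fix a real Schwartz function $\gamma$ on $\R$ with $\gamma(0)=1$, such that $\widehat\gamma$ has compact support in $\{\frac43<|\xi|<\frac32\}$. On this set $\varphi=1$. Put $\gamma_1=\gamma$, $\gamma_2=\gamma'$ and
\[
\phi_k=e^{-k|x_\h|^2}x_\h^\perp\quad(k=1,2),\qquad\psi=e^{-|x_\h|^2},\qquad\zeta=\D_\h\psi .
\]
For positive integers $N$ and $L$, we define the divergence-free fields
\[
f_N=\sum_{k=1}^2\bigl(\phi_k\gamma_k(2^Nx_3),0\bigr),\qquad
a_L=\bigl(\theta_L'\nabla_\h\psi,\,-\theta_L\zeta\bigr),\quad\theta_L(x_3)=\frac1L\sum_{l=0}^{L-1}\gamma(2^lx_3).
\]
Then $\D_Nf_N=f_N$, and $\beta=\|f_N\|_{\dB}$ does not depend on $N$. Moreover $\theta_L(0)=1$, $S_0a_L=0$, and
\begin{equation}\label{aL}
\|\D_la_L\|_{L^2}\approx2^{l/2}/L\quad\text{for }0\le l<L,\qquad\D_la_L=0\quad\text{otherwise}.
\end{equation}
In particular $\|a_L\|_{\dB}\lesssim2^L$ and $\|Ka_L\|_A\lesssim1$.

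\begin{lem}\label{layer}
There are $c>0$ and $t_*\in(0,T]$ such that the following holds for $0<\lambda,\sigma\le c$ and $N-L\ge1/c$. Let $u,v$ be the solutions with data
\[
u_0=\lambda f_N,\qquad v_0=u_0+\sigma2^{-N}a_L,
\]
and let $w=v-u$ and $\bar w=e^{t\D_\h}w_0$.
\begin{itemize}
\item[(i)] If $L=1$, then $\|w\|_{L^\infty_T(\dB)}\gtrsim\lambda\sigma$.
\item[(ii)] If $\sigma=\lambda$, then for all $L\ge1$ and $j\ge0$,
\[
\liminf_{N\to\infty}2^{N-j/2}\|\D_j(w-\bar w)(t_*)\|_{L^2}\gtrsim\lambda^3 .
\]
\end{itemize}
The implicit constants do not depend on $N,L,j,\lambda,\sigma$.
\end{lem}

\begin{proof}
\emph{Step 1: expansion of $w$.} Put $\kappa=2^{L-N}$, $\bar u=e^{t\D_\h}u_0$ and $|f|_N=2^N\|Kf\|_Y$. We use \eqref{small}, Proposition \ref{tame} with $b_j=2^j$, and Proposition \ref{diff} for the pairs $(0,u)$ and $(u,v)$. They give
\[
\|u\|_E+2^{-N}\|\p_3u\|_E+|u|_N\lesssim\lambda,\qquad|w|_N\lesssim\sigma,\qquad\|w\|_E\lesssim\sigma(\lambda+\kappa).
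\]
We also have $|\bar w|_N\lesssim\sigma$ and $\|\bar w\|_E\lesssim\sigma\kappa$, and $\|u-\bar u\|_E\lesssim\lambda^2$ by \eqref{J3}. Now
\[
w-\bar w=-\cJ(w,u)-\cJ(v,w).
\]
By \eqref{J1}, $|\cJ(v,w)|_N\lesssim\sigma(\lambda+\sigma)(\lambda+\kappa)$ and $|w-\bar w|_N\lesssim\sigma(\lambda+\kappa)$. Next,
\[
\cJ(w,u)=\cD(\bar w^3\p_3\bar u)+\cD(\bar w^\h\cdot\nabla_\h\bar u)+\cJ(w-\bar w,u)+\cJ(\bar w,u-\bar u).
\]
As $N-L$ is large, the first two terms have their spectrum where $\varphi(2^{-N}|\xi_3|)=1$. So the norm $|\cdot|_N$ of the second one is $\lesssim\|\bar w\|_E\|\bar u\|_E\lesssim\sigma\kappa\lambda$. We bound the last two by \eqref{J1}. Altogether,
\begin{equation}\label{expand}
w=\bar w+w_1+\rho,\qquad w_1=-\cD(\bar w^3\p_3\bar u),\qquad|\rho|_N\lesssim\sigma(\lambda+\sigma)(\lambda+\kappa).
\end{equation}

Let $\zeta(t)$ and $\phi_k(t)$ denote the heat evolutions of $\zeta$ and $\phi_k$. Fields of the form $b(|x_\h|)x_\h^\perp$ are divergence free. Their class is preserved by the heat flow and by multiplication by radial functions. So $\PP$ acts trivially in $w_1$, and
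\[
w_1=\sigma\lambda\sum_{k=1}^2\bigl(W_k(t,x_\h)\,\theta_L(x_3)\,\gamma_k'(2^Nx_3),\,0\bigr),\qquad
W_k=\int_0^te^{(t-s)\D_\h}\bigl(\zeta(s)\phi_k(s)\bigr)ds .
\]
In particular $|w_1|_N\lesssim\sigma\lambda$. Since $(\p_t-\D_\h)(t\zeta\phi_k)=\zeta\phi_k-2t\nabla_\h\zeta\cdot\nabla_\h\phi_k$, we have
\begin{equation}\label{Wk}
W_k=t\zeta(t)\phi_k(t)+t^2\nabla_\h\zeta(0)\cdot\nabla_\h\phi_k(0)+O(t^3)\qquad\text{as }t\to0 .
\end{equation}

\emph{Step 2: proof of (i).} Fix $t\in(0,T]$ with $W_1(t)\ne0$. As $N\to\infty$, the quotient $2^{N/2}\|w_1(t)\|_{L^2}/(\sigma\lambda)$ tends to $\|W_1(t)\gamma'+W_2(t)\gamma''\|_{L^2}$. This limit is positive because $\gamma'$ and $\gamma''$ are linearly independent. Since $\D_Nw=w_1+\D_N\rho$ and $2^{N/2}\|\D_N\rho(t)\|_{L^2}\lesssim|\rho|_N$, we get for small $c$
\[
\lambda\sigma\lesssim\|w\|_{L^\infty_T(\dB)}+\sigma2^{-N}.
\]
The last term is comparable to $\|w_0\|_{\dB}$, and (i) follows.

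\emph{Step 3: proof of (ii).} Let $U=u+\frac12w$ and $\cJ_s(f,g)=\cJ(f,g)+\cJ(g,f)$. By \eqref{expand},
\[
\bar w-w=\cJ_s(U,w)=\cJ_s(\bar u,w_1)+\cJ_s(\bar w,U)+\cJ_s(U-\bar u,w_1)+\cJ_s(U,\rho).
\]
For $j\ge0$, \eqref{J1} and \eqref{J2} give
\[
2^{N-j/2}\|\D_j\cJ_s(f,g)\|_{L^\infty_T(L^2)}\lesssim\bigl(\|f\|_E+2^{j-N}|f|_N\bigr)|g|_N .
\]
As $N\to\infty$ with $j$ and $L$ fixed, the last three terms thus contribute at most $o(1)+C\lambda^4$. For the first one,
\[
\bar u\cdot\nabla w_1+w_1\cdot\nabla\bar u=\lambda^3\sum_{k,m}\bigl(\Gamma_{km}\,\theta_L(x_3)\,(\gamma_k'\gamma_m)(2^Nx_3),\,0\bigr),
\]
where
\[
\Gamma_{km}=W_k\cdot\nabla_\h\phi_m+\phi_m\cdot\nabla_\h W_k=-2(W_k\cdot\phi_m)\,x_\h/|x_\h|^2 .
\]
The functions $2^N\theta_L(x_3)(\gamma_k'\gamma_m)(2^Nx_3)$ are bounded in $L^1$ and converge to $\int\gamma_k'\gamma_m$ times the Dirac mass. This integral vanishes if $k=m$. It equals $\|\gamma'\|_{L^2}^2$ for $(k,m)=(1,2)$, and the opposite for $(2,1)$. Let $\check\varphi_j$ be the kernel of $\D_j$. We obtain, in $L^2$,
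\[
2^N\D_j\cJ_s(\bar u,w_1)(t)\longrightarrow\lambda^3\|\gamma'\|_{L^2}^2\,\PP\bigl(V(t,x_\h)\check\varphi_j(x_3),0\bigr),\quad
V=\int_0^te^{(t-s)\D_\h}(\Gamma_{12}-\Gamma_{21})\,ds .
\]
Regard $\zeta(0)$ as a function of $r=|x_\h|$. By \eqref{Wk},
\[
W_1\cdot\phi_2-W_2\cdot\phi_1=2t^2r^3e^{-3r^2}\p_r\zeta(0)+O(t^3).
\]
So $\Gamma_{12}-\Gamma_{21}$ does not vanish identically on $[0,T]$, and we can fix $t_*$ with $V(t_*)\ne0$. The symbol of $\PP$ satisfies $|\PP(\xi)(\widehat V,0)|\ge|\widehat V||\xi_3|/|\xi|$. Hence
\[
\|\PP(V(t_*)\check\varphi_j,0)\|_{L^2}\gtrsim2^{j/2}\quad\text{for all }j\ge0 .
\]
The lower limit in (ii) is therefore at least $c'\lambda^3-C\lambda^4$ with $c'>0$, and we take $c$ small.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm3}]
Suppose that \eqref{lipX} holds for Schwartz data in a ball centered at $0$. Fix a small $\lambda=\sigma$. The data of Lemma \ref{layer} lie in this ball when $N$ is large. By \eqref{aL},
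\[
2^N\|w_0\|_{X^s_r}\lesssim\lambda\,m_L,\qquad m_L=L^{-1}\bigl\|(2^{l(s+\frac12)})_{0\le l<L}\bigr\|_{\ell^r}.
\]
We multiply \eqref{lipX} by $2^N$ and let $N\to\infty$.

Take first $L=1$, so that $\D_j\bar w=0$ for $j\ge1$. By (ii) and Fatou's lemma, the sequence $(2^{j(s'+\frac12)})_{j\ge1}$ belongs to $\ell^{r'}$. This is the second condition in \eqref{range}.

Take next $j=0$. Since $2^N\|\D_0\bar w(t_*)\|_{L^2}\lesssim\lambda/L$, (ii) gives $\lambda^2\le C(L^{-1}+m_L)$ for all $L$. So $m_L$ does not tend to $0$, which is the first condition in \eqref{range}.
\end{proof}

\subsection{Data with a prescribed modulus of continuity}

\begin{proof}[Proof of Theorem \ref{thm2}]
Data with bounded vertical spectrum are dense in $\cU_T$. Fix such a datum $u_0^0$, and a ball $\cV\subset\cU_T$ centered at it, so small that $\sS(\cV)$ is bounded in $E$. We shall find $u_0\in\cV$ with the required properties. Proposition \ref{diff} has the following consequence.

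\smallskip
$(*)$ \emph{Let $\tilde u^n$ be divergence-free solutions of \eqref{forced}, with data in $\cV$ and forces tending to $0$ in $\cB^{4/3}_1$. If $\tilde u^n$ and $\p_3\tilde u^n$ are bounded in $E$, then $\sS(\tilde u^n(0))-\tilde u^n\to0$ in $E$.}

\smallskip
\emph{Step 1: discretization of $\omega$.} This step is a classical device of interpolation theory. Take $N_1$ large. Given $N_k$, let $\lambda_k=\omega(2^{-N_k})$, and let $N_{k+1}$ be the least integer $n>N_k$ such that
\[
\omega(2^{-n})\le\tfrac12\lambda_k\qquad\text{and}\qquad2^n\omega(2^{-n})\ge2\cdot2^{N_k}\lambda_k .
\]
Put $\ell_k(\eps)=\lambda_k\min(1,2^{N_k}\eps)$. Then $\ell_k\le\omega$ by concavity, and $\sum_k\ell_k\le4\sup_k\ell_k$ by summing two geometric series. One of the two conditions fails for $n=N_{k+1}-1$. Hence $\lambda_k\le4\lambda_{k+1}$ or $2^{N_{k+1}}\lambda_{k+1}\le4\cdot2^{N_k}\lambda_k$. On $[2^{-N_{k+1}},2^{-N_k}]$ we get $\omega\le4\ell_{k+1}$ in the first case and $\omega\le4\ell_k$ in the second. Thus
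\[
\omega(\eps)\approx\sup_k\ell_k(\eps)\approx\sum_k\ell_k(\eps)\qquad\text{for }0<\eps\le2^{-N_1}.
\]
We look for $u_0$ as the limit of
\[
u_0^m=u_0^0+\sum_{k\le m}\lambda_kg_k,\qquad\text{where }\ \D_{N_k}g_k=g_k,\quad\|g_k\|_{\dB}=\beta .
\]
If $N_1$ is large, all the data that occur below lie in $\cV$ or are small. Moreover $\omega_{u_0}=\omega_{u_0^0}+\beta\sum_k\ell_k\approx\omega$ near $0$.

\smallskip
\emph{Step 2: proof of (1).} Let $\tau_y$ be the horizontal translation by $y\in\R^2$. Let $f,g\in\cU_T$ have bounded vertical spectrum, with $f+\tau_yg\in\cV$ for all $y$. Then
\begin{equation}\label{decouple}
\sS(f+\tau_yg)-\sS f-\tau_y\sS g\to0\quad\text{in $E$, as }|y|\to\infty .
\end{equation}
Indeed, $\sS f+\tau_y\sS g$ solves \eqref{forced} with $R=\sS f\cdot\nabla\tau_y\sS g+\tau_y\sS g\cdot\nabla\sS f$. By Proposition \ref{tame}, $\sS f$ and $\sS g$ belong to $\cB^4_1$, and their full gradients to $\cB^2_1$. Functions with bounded horizontal support are dense in these spaces, so $R\to0$ in $\cB^{4/3}_1$. Now $(*)$ applies.

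We take $g_k=\tau_{y_k}f_{N_k}$. For each $n\ge N_1$, choose $k=k(n)$ with $\ell_k(2^{-n})\gtrsim\omega(2^{-n})$. Since $\omega(\eps)/\eps\to\infty$, we have $k(n)\to\infty$. Let $z_n=c\,2^{-\max(n,N_k)}a_1$, with $c$ from Lemma \ref{layer}. Part (i) of that lemma, with $\sigma=c\min(1,2^{N_k-n})$, gives
\[
d_n:=\|\sS(\lambda_kf_{N_k}+z_n)-\sS(\lambda_kf_{N_k})\|_{L^\infty_T(\dB)}\gtrsim\omega(2^{-n}).
\]
Set $D_n(f)=\|\sS(f+\tau_{y_{k(n)}}z_n)-\sS f\|_{L^\infty_T(\dB)}$. We choose the $y_m$ inductively so that
\begin{equation}\label{induct}
D_n(u_0^m)>\tfrac12d_n\qquad\text{for the finitely many $n$ with }k(n)\le m .
\end{equation}
This is possible by \eqref{decouple}: as $|y_m|\to\infty$, $D_n(u_0^m)$ tends to $D_n(u_0^{m-1})$ if $k(n)<m$, and to $d_n$ if $k(n)=m$. Letting $m\to\infty$ in \eqref{induct}, we get $D_n(u_0)\ge\frac12d_n$ by the continuity of $\sS$. Since $\|z_n\|_{\dB}\le C2^{-n}$, it follows that $\Omega_{u_0}(C2^{-n})\gtrsim\omega(2^{-n})$ for all $n\ge N_1$. As $\Omega_{u_0}$ is monotone and $\omega$ is concave, $\Omega_{u_0}\gtrsim\omega$ near $0$. The reverse inequality is Theorem \ref{thm1}.

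\smallskip
\emph{Step 3: proof of (2).} We now take $g_m=\Lambda^{-1}f_{N_m}(x_\h/\Lambda,x_3)$, with $\Lambda=\Lambda_m$ large. Let $g=\lambda_mg_m$, regarded as a function independent of time. As $\Lambda\to\infty$,
\[
\|g\|_{\cB^4_1}+\|\nabla g\|_{\cB^4_1}+\|\D_\h g\|_{\cB^{4/3}_1}\to0,
\]
while $g$, $\p_3g$ and $\p_3^2g$ stay bounded in $E$. The field $\tilde u=\sS u_0^{m-1}+g$ solves \eqref{forced} with
\[
R=-\D_\h g+\tilde u\cdot\nabla g+g\cdot\nabla\sS u_0^{m-1}\longrightarrow0\quad\text{in }\cB^{4/3}_1 .
\]
By $(*)$, $\sS u_0^m-\tilde u\to0$ in $E$. The second vertical derivative of this difference is bounded in $E$, by Proposition \ref{tame} with $b_j=4^j$. By interpolation its first vertical derivative tends to $0$ in $E$. We can therefore choose $\Lambda_m$ so that
\[
\|\p_3(\sS u_0^m-\sS u_0^{m-1})\|_{\cB^4_1}\le2^{-m}.
\]
Then $u=\sS u_0$ satisfies $\p_3u\in\cB^4_1$.

Let $v_0\in\cV$ and $w=\sS v_0-u$. In \eqref{ejw}, the last term is a bound for $2^{j/2}\|w^3\p_3\D_ju\|_\cN$. We may replace it by $\|w\|_{2,\infty}2^{j/2}\|\p_3\D_ju\|_{4,2}$, whose sum over all $j$ is at most
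\[
C|I'|^{\frac12}\|\p_3u\|_{\cB^4_1}\|w\|_{E(I')} .
\]
On short intervals $I'$ this term is absorbed. Summing \eqref{ejw} over all $j$ and iterating, we get $\|w\|_E\le C(u_0)\|w_0\|_{\dB}$. This proves (2).

\smallskip
Finally, if $\sS$ were uniformly continuous on a ball, it would admit there a concave modulus of continuity $\omega_0(\eps)\ge\eps$. Part (1) with $\omega=\sqrt{\omega_0}$ gives a contradiction.
\end{proof}

\appendix
\section{Littlewood-Paley estimates}

Bernstein's inequalities in $x_3$ (see \cite{BCD}) give $\|\D_jf\|_{L^q_\vv}\lesssim2^{j(\frac1{q_0}-\frac1q)}\|\D_jf\|_{L^{q_0}_\vv}$ for $q_0\le q$, and $\|\p_3\D_jf\|_{L^q_\vv}\approx2^j\|\D_jf\|_{L^q_\vv}$. Ladyzhenskaya's inequality, applied to $\|f\|_{L^2_\vv}$, gives
\[
\|f\|_{L^4_\h(L^2_\vv)}\lesssim\|f\|_{L^2}^{1/2}\|\nabla_\h f\|_{L^2}^{1/2}.
\]
The energy method then shows that the solution of $(\p_t-\D_\h)f=F_0+\dive_\h H$ satisfies
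\begin{equation}\label{heat}
\|f\|_{L^\infty(I;L^2)}+\|\nabla_\h f\|_{2,2}+\|f\|_{4,2}\lesssim\|f(t_0)\|_{L^2}+\|F_0\|_{\frac43,2}+\|H\|_{2,2}.
\end{equation}
The same holds for functions of $(t,x_\h)$ only. For $1<p<\infty$, the operator $\QQ$ is bounded on $L^p_\h(L^2_\vv)$ by the Hilbert-valued Mikhlin theorem. It is defined on $L^p_\h(L^\infty_\vv)$ by duality, since it maps Schwartz functions to functions that are $O((1+|x|)^{-3})$.

\begin{lem}\label{prod}
Let $1/p=1/p_1+1/p_2$, $f_k=2^{k/2}\|\D_kf\|_{p_1,2}$ and $g_k=2^{k/2}\|\D_kg\|_{p_2,2}$. Then
\[
2^{j/2}\|\D_j(fg)\|_{p,2}\lesssim\|g\|_{p_2,\infty}f_j^*+\|f\|_{p_1,\infty}g_j^* .
\]
If $g=\p_3b$, the same bound holds for $2^{j/2}\|[\D_j,b]\p_3f\|_{p,2}$. In particular the product is continuous from $\cA^{p_1}\times\cA^{p_2}$ to $\cA^p$, and from $\cB^{p_1}_1\times\cB^{p_2}_1$ to $\cB^p_1$.
\end{lem}

\begin{proof}
Write $f^{\rm lo}=S_{j-3}f$ and $f^{\rm hi}=f-f^{\rm lo}$, so that $2^{j/2}\|f^{\rm hi}\|_{p_1,2}\le f_j^*$, and likewise for $g$ and $b$. The supports of the Fourier transforms give
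\[
\D_j(fg)=\D_j(f^{\rm hi}g+f^{\rm lo}g^{\rm hi}),\qquad
[\D_j,b]\p_3f=[\D_j,b]\p_3f^{\rm hi}+[\D_j,b^{\rm hi}]\p_3f^{\rm lo}.
\]
The first bound follows from H\"older's inequality. For the second, we use the commutator identity of \cite{DL} in the vertical variable:
\[
[\D_j,b]\p_3f(z)=\int\bigl(\check\varphi_j'(z-y)(b(y)-b(z))-\check\varphi_j(z-y)\p_3b(y)\bigr)f(y)\,dy,
\]
where $\check\varphi_j$ is the kernel of $\D_j$. With Taylor's formula and Minkowski's inequality, it gives
\[
\|[\D_j,b]\p_3f\|_{L^2_\vv}\lesssim\min\bigl(\|\p_3b\|_{L^\infty_\vv}\|f\|_{L^2_\vv},\ \|\p_3b\|_{L^2_\vv}\|f\|_{L^\infty_\vv}\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{split}
If $\|f\|_{E(I)}\le M$ and $\eta>0$, then $I$ can be split into intervals on which $[f]\le\eta$. Their number depends only on $M$ and $\eta$.
\end{lem}

\begin{proof}
Let $a_j(I')=2^{j/2}\|\nabla_\h\D_jf\|_{L^2(I';L^2)}$. The formula $\nu(I')=\sum_ja_j(I')^2/a_j(I)$, where the terms with $a_j(I)=0$ are omitted, defines a measure without atoms and of total mass at most $M$. By the Cauchy-Schwarz and Ladyzhenskaya inequalities, on $I'$,
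\[
\|\nabla_\h f\|_{\cB^2_1}\le(M\nu(I'))^{1/2},\qquad\|f\|_{\cB^4_1}\lesssim\bigl(M\|\nabla_\h f\|_{\cB^2_1}\bigr)^{1/2}.
\]
It suffices to split $I$ into intervals of equal, sufficiently small measure $\nu$.
\end{proof}

\end{document}
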